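\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\alg}[1]{\underline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}

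\title[The sign of the Euler characteristic without CSP]{The sign of the Euler characteristic without the congruence subgroup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that profinitely commensurable $S$-arithmetic groups over number fields have Euler characteristics of the same sign, except possibly for two explicit families of pairs in which both groups have a hyperbolic factor. No congruence subgroup property is assumed, and factors of rank one are allowed. Our methods also show that no closed hyperbolic manifold of odd dimension at least three has the same profinite fundamental group as a smooth quasi-projective variety.
\end{abstract}

\maketitle

\section{Introduction}

Two groups are \emph{profinitely commensurable} if their profinite completions have isomorphic open subgroups. Profinitely commensurable arithmetic groups can be lattices in different Lie groups, so few of their invariants need to agree. Kammeyer, Kionke, Raimbault and Sauer \cite{KKRS} proved that the sign of the Euler characteristic does agree if both groups have the congruence subgroup property (CSP), that is, a finite congruence kernel. They asked whether this assumption can be removed \cite[Section~1.4]{KKRS}. Without it, a profinite isomorphism has no evident reason to respect the congruence quotients, and those are the quotients from which the sign is computed.

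\subsection{Main results}
We remove the assumption for all pairs outside two families, and we do so for $S$-arithmetic subgroups of arbitrary linear algebraic groups.

\begin{theorem}\label{thm:main}
For $i=1,2$, let $\Gamma_i$ be an $S_i$-arithmetic subgroup of a linear algebraic group $\alg G_i$ over a number field. Suppose that $\Gamma_1$ and $\Gamma_2$ are profinitely commensurable. Then
\[ \sign\chi(\Gamma_1)=\sign\chi(\Gamma_2), \]
except possibly in the following two cases.
\begin{enumerate}[(a)]
\item Both groups have a complex hyperbolic factor without CSP.
\item One group has a real hyperbolic factor of even dimension at least $6$, and the other has a real hyperbolic factor of odd dimension which neither has CSP nor is good.
\end{enumerate}
If $\alg G_1$ and $\alg G_2$ are semisimple and (b) does not hold, then $\chi(\Gamma_1)=0$ if and only if $\chi(\Gamma_2)=0$, even in case (a).
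\end{theorem}

The terms have the following meaning. Modulo a solvable normal subgroup, an $S$-arithmetic group is virtually a product of infinite $S$-arithmetic subgroups of simple groups. These are its \emph{factors}. A factor is \emph{real hyperbolic of dimension $n\ge2$} if its ambient group $\prod_{v\in S}\alg H(k_v)$ is locally isomorphic to $\SO(n,1)$ times a compact group. It is \emph{complex hyperbolic} if the same holds with $\SU(n,1)$, $n\ge2$. A group is \emph{good} if it has the same cohomology with finite coefficients as its profinite completion. We define $\chi$ as the alternating sum of the $\ell^2$-Betti numbers. This is the usual virtual Euler characteristic if the group is arithmetic or $\alg G$ is reductive.

A real hyperbolic factor is \emph{of simplest type} if it comes from a quadratic form over a totally real field. This is automatic in even dimensions and for non-cocompact lattices \cite{LM}. Factors of simplest type and factors of dimension three are good \cite{BHW,Agol,MZ}. So the odd-dimensional factor in (b) has to be cocompact, of dimension at least five, and not of simplest type. In particular, a hypothesis on one of the two groups suffices.

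\begin{corollary}\label{cor:one-sided}
Suppose that $\Gamma_1$ has CSP, or that it has no complex hyperbolic factor and no real hyperbolic factor of dimension at least $5$. Then $\sign\chi(\Gamma_1)=\sign\chi(\Gamma_2)$ for every $S$-arithmetic group $\Gamma_2$ which is profinitely commensurable with $\Gamma_1$.
\end{corollary}

For irreducible lattices, the theorem reads as follows.

\begin{corollary}\label{cor:irreducible}
Suppose that two irreducible arithmetic lattices are profinitely commensurable and have Euler characteristics of different sign. Then, up to local isomorphism and compact factors, either they lie in $\SU(m,1)$ and $\SU(n,1)$ with $m,n\geq 2$ of different parity, or they lie in $\SO(2m,1)$ and $\SO(2n+1,1)$ with $m\ge3$, $n\ge2$, and the latter lattice is not of simplest type.
\end{corollary}

\subsection{Extension to non-arithmetic groups}
The proof that $\chi=0$ is preserved does not identify the congruence quotient inside the profinite completion. It considers all rigid representations at once. Say that a finitely generated group is \emph{of Hodge type} if each of its rigid Zariski dense representations in a complex adjoint simple group takes values in an inner form of the compact real form.

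\begin{theorem}\label{thm:hodge}
If two finitely generated groups have isomorphic profinite completions and one is of Hodge type, then so is the other. Consequently, let $\Gamma$ be any lattice in $\SO(n,1)$ with $n\ge3$ odd, cocompact if $n=3$. Then $\Gamma$ is not profinitely commensurable with the fundamental group of a smooth complex quasi-projective variety.
\end{theorem}

By contrast, being a K\"ahler group is not a profinite property \cite{DHZ}.

\subsection{Earlier work}
In \cite[Section~1.3]{KKRS}, CSP for the second group is traded for the Platonov--Margulis conjecture, while the first group is still arithmetic with CSP. Kammeyer and Serafini \cite{KS} treat $S$-arithmetic subgroups of simple groups with CSP outside type ${}^6D_4$. Theorem~\ref{thm:main} contains the profinite invariance of the sign of $\chi$ in both settings.

If both groups are irreducible and of higher rank, it was already known that superrigidity can replace CSP in recovering the local data; see Aka \cite{Aka} and Kammeyer--Kionke \cite{KK}. What is new here is mainly the treatment of rank one factors, about which little is assumed. In rank one, Fuchsian groups were recognized by Bridson--Conder--Reid \cite{BCR} through the first $\ell^2$-Betti number, and lattices in $\mathrm{PSL}_2(\C)$ are profinitely rigid among themselves by Xu \cite{Xu}. That goodness separates lattices of simplest type by their cohomological dimension is noted in \cite[Section~1.4]{KKRS}.

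We also borrow the following ideas. McReynolds and Spitler \cite{MS} showed that rigid representations and their local forms can be transported along profinite isomorphisms. Hodge type is Simpson's obstruction to being a K\"ahler group \cite{Simpson}. Characteristic varieties obstruct quasi-projectivity \cite{DPS} and have been used for profinite questions in \cite{HLPSV}. Proposition~\ref{prop:bounded} is a relative of Margulis' commensurator superrigidity and of the growth of virtual Betti numbers under Hecke operators \cite{CLR,Venky}.

\subsection{Comments on the exceptional pairs}
One would like Theorem~\ref{thm:main} to hold with no exception. We do not prove this, and we know no counterexample. Case (b) is empty if all arithmetic real hyperbolic lattices are good. Case (a) contains the question whether the profinite completion of an arithmetic lattice in $\SU(n,1)$ determines the parity of $n$. The completion does not determine the commensurability class of such a lattice \cite{Stover}.

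\subsection{Outline}
Section~\ref{sec:superrigid} characterizes superrigid factors by their profinite completions and computes their sign from local data. Section~\ref{sec:tame} matches up the real hyperbolic factors of simplest type. Section~\ref{sec:hodge} proves Theorem~\ref{thm:hodge}. The main theorem is deduced in Section~\ref{sec:conclusion}.

\section{Profinite invariance of superrigidity}\label{sec:superrigid}

Homomorphisms of profinite groups are continuous. A statement about them holds \emph{virtually} if it holds on an open subgroup. A \emph{virtual isomorphism} is an isomorphism between open subgroups. We identify two of them if they agree virtually, so that virtual automorphisms form a group.

Let $\Gamma$ be an $S_0$-arithmetic subgroup of a $k_0$-group $\alg G$. The simply connected cover of a semisimple Levi subgroup gives a homomorphism $j\colon\prod\Res^k_{k_0}\alg H\to\alg G$, where each $\alg H$ is simply connected and absolutely almost simple over a finite extension $k$ of $k_0$. For each $\alg H$, let $S$ be the set of places over $S_0$, with the finite anisotropic places removed. Let $\Lambda\le\alg H(k)$ be $S$-arithmetic. The infinite groups $\Lambda$ are the factors of $\Gamma$. By \cite[Section~I.3.2]{Margulis}, we can pass to torsion-free subgroups of finite index so that
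\begin{equation}\label{eq:levi}
\Gamma=N\rtimes\prod\Lambda,\qquad \wh\Gamma=\ol N\rtimes\prod\wh\Lambda .
\end{equation}
Here the factors are embedded by $j$, and $N$ is a solvable subgroup of some $\GL_d(\mathcal O_{S_0})$. In particular, $N$ has finite Pr\"ufer rank. We write $q_\Lambda\colon\wh\Gamma\to\wh\Lambda$ for the projections.

If $N\neq1$, then $\chi(\Gamma)=0$ by \cite{CG}. Otherwise $\chi(\Gamma)=\prod\chi(\Lambda)$. For a factor $\Lambda$, let $X$ be the symmetric space and $\delta(\Lambda)$ the fundamental rank of $\prod_{v\mid\infty}\alg H(k_v)$. So $\delta(\Lambda)=0$ means that $k$ is totally real and all these real groups are inner forms of compact groups. By \cite[Th\'eor\`eme~10]{Serre71}, we have $\chi(\Lambda)\ne0$ if and only if $\delta(\Lambda)=0$, and then
\begin{equation}\label{eq:sign}
\sign\chi(\Lambda)=(-1)^e,\qquad e=\tfrac12\dim X+\sum_{v\in S,\ v\nmid\infty}\rk_{k_v}\alg H .
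\end{equation}

Call an infinite profinite group \emph{prime} if no open subgroup has two nontrivial closed normal subgroups which commute. The two subgroups may coincide, so a prime group has no nontrivial solvable normal subgroup. It has no nontrivial finite normal subgroup either, because such a subgroup commutes with an open normal subgroup.

\begin{lemma}\label{lem:prime-quotient}
Let $U\le\wh\Gamma$ be open and let $f$ be an epimorphism from $U$ onto a prime group. Then $f$ factors through $q_\Lambda|_U$ for exactly one factor $\Lambda$.
\end{lemma}

\begin{proof}
Let $U_1\le U$ be open and normal in $\wh\Gamma$, and put $U_0=(\ol N\cap U_1)\rtimes\prod(\wh\Lambda\cap U_1)$. The group $f(U_0)$ is prime, so $f$ kills $\ol N\cap U_1$. The groups $f(\wh\Lambda\cap U_1)$ are then commuting normal subgroups of $f(U_0)$, and exactly one is nontrivial. For this $\Lambda$, the normal subgroup $f(U\cap\ker q_\Lambda)$ is finite, hence trivial. If $f$ factored through two projections, it would kill an open subgroup.
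\end{proof}

A \emph{$p$-adic representation} of a profinite group is a homomorphism from an open subgroup to some $\GL_d(\Q_p)$. Its image is a $p$-adic Lie group. Every factor has the representation
\[ \pi_p\colon\wh\Lambda\longrightarrow\prod_{v\mid p,\ v\notin S}\alg H(k_v). \]
Its image is open by strong approximation \cite[Theorem~7.12]{PR}. We denote the semisimple $\Q_p$-Lie algebra of this image by $\mathfrak h_p(\Lambda)$.

\begin{definition}
A factor $\Lambda$ is \emph{superrigid} if, for every $p$, every $p$-adic representation of $\wh\Lambda$ virtually factors through $\pi_p$.
\end{definition}

We use two theorems of Margulis \cite[Chapter~VIII]{Margulis}. Suppose that $\sum_{v\in S}\rk_{k_v}\alg H\ge2$.
\begin{enumerate}
\item[(M1)] Every normal subgroup of $\Lambda$ is finite or of finite index. In particular, $\Lambda$ has finite abelianization.
\item[(M2)] Every homomorphism $\Lambda\to\GL_d(\Q_p)$ agrees on a subgroup of finite index with an algebraic representation of $\Res^k_\Q\alg H$ over $\Q_p$.
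\end{enumerate}
Statement (M2) also holds for lattices in $\Sp(n,1)$, $n\ge2$, and in $F_{4(-20)}$, by \cite{Corlette,GS}; see \cite[Chapter~16]{Morris}.

For any factor $\Lambda$, pick a finite place $w\notin S$ at which $\alg H$ is isotropic. Let $\Lambda^+$ be an $(S\cup\{w\})$-arithmetic group containing $\Lambda$. It commensurates $\Lambda$, and it satisfies (M1) and (M2).

\begin{lemma}\label{lem:superrigid}
A factor with CSP is superrigid. A factor which is not superrigid is virtually a nonabelian free group, or real hyperbolic, or complex hyperbolic.
\end{lemma}

\begin{proof}
With CSP, the group $\wh\Lambda$ is virtually a product of compact open subgroups $K_v\le\alg H(k_v)$, $v\notin S$. A $p$-adic representation virtually takes values in a torsion-free pro-$p$ group, and then it kills all $K_v$ with $v\nmid p$.

An algebraic representation which is bounded on $\Lambda$ is trivial on $\alg H(k_v)$ for $v\in S$, $v\mid p$, since $\Lambda$ is unbounded in these groups. So it factors through $\pi_p$. Hence (M2) implies that $\Lambda$ is superrigid. The factors not covered by (M2) are the hyperbolic ones and the lattices in $p$-adic groups of rank one. The latter are virtually free and nonamenable.
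\end{proof}

\begin{proposition}\label{prop:bounded}
Suppose that for each $p$ the images of the $p$-adic representations of $\wh\Lambda$ have bounded dimension. Then $\Lambda$ is superrigid.
\end{proposition}

\begin{proof}
Choose a $p$-adic representation $\rho$ which contains $\pi_p$ as a summand and has an image of maximal dimension. For any other $\rho'$, the image of $\rho\oplus\rho'$ has the same dimension, so $\rho'$ virtually factors through $\rho$. Let $\mathfrak q$ be the Lie algebra of the image of $\rho$, and let $\mathfrak z$ be the kernel of $\mathfrak q\to\mathfrak h_p(\Lambda)$. We have to show that $\mathfrak z=0$.

Taking for $\rho'$ the conjugates of $\rho$ by elements of $\Lambda^+$, we obtain an action of $\Lambda^+$ on $\mathfrak q$ which virtually extends $\Ad\circ\rho$. After shrinking $\Lambda^+$ to a subgroup of finite index, this action is algebraic by (M2). As in the previous proof, $\Ad\circ\rho$ therefore virtually factors through $\pi_p$. Thus $\mathfrak z$ is central, and $\mathfrak q/[\mathfrak q,\mathfrak q]\cong\mathfrak z$. A finite index subgroup of $\Lambda$ acts trivially on this quotient. It is Zariski dense in $\Res^k_\Q\alg H$, so $\Lambda^+$ acts trivially as well.

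Suppose that $\mathfrak z\ne0$. A linear form on $\mathfrak q/[\mathfrak q,\mathfrak q]$ then gives a nonzero homomorphism $\alpha$ from a finite index subgroup of $\Lambda$ to $\Q_p$. For each $g\in\Lambda^+$, the conjugate of $\alpha$ by $g$ agrees with $\alpha$ on a subgroup of finite index.

The group $\Lambda^+$ is dense in $\alg H(k_w)$, by strong approximation and because $\alg H(k_w)$ has no proper closed subgroup of finite index. So it acts on the Bruhat--Tits building with a chamber as strict fundamental domain. Hence it is the colimit of the stabilizers $\Lambda_F$ of the faces $F$ of this chamber \cite[Chapter~II.12]{BH}. Each $\Lambda_F$ is commensurable with $\Lambda$. On a suitable normal subgroup of finite index in $\Lambda_F$, the homomorphism $\alpha$ is defined and $\Lambda_F$-invariant. It therefore extends uniquely to $\Lambda_F\to\Q_p$. By uniqueness these extensions are compatible. They define a nonzero homomorphism $\Lambda^+\to\Q_p$, contrary to (M1).
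\end{proof}

Next we compute the sign from the Lie algebras $\mathfrak h_p$. Variants of this step appear in \cite{KKRS}, using Weil's product formula, and in \cite{KS}, using Poitou--Tate duality. We use Kottwitz' signs.

\begin{proposition}\label{prop:local}
Let $\mathcal F_1$ and $\mathcal F_2$ be finite families of factors with $\delta=0$. If $\bigoplus_{\mathcal F_1}\mathfrak h_p(\Lambda)\cong\bigoplus_{\mathcal F_2}\mathfrak h_p(\Lambda)$ for all $p$, then $\prod_{\mathcal F_1}\chi(\Lambda)$ and $\prod_{\mathcal F_2}\chi(\Lambda)$ have the same sign.
\end{proposition}

\begin{proof}
Put $\alg L_i=\prod_{\mathcal F_i}\Res^k_\Q\alg H$, and let $\alg L_i^*$ be its quasi-split inner form. Let $X_i$ and $X_i^*$ be the corresponding symmetric spaces. Choose a finite set $T$ of primes which contains all primes below the sets $S$ and all primes at which $\alg L_1$ or $\alg L_2$ is not quasi-split. Let $r_p$ be the common $\Q_p$-rank of the two given Lie algebras. By \eqref{eq:sign}, the two signs are $(-1)^{e_i}$ with
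\[ e_i=\tfrac12\dim X_i+\sum_{p\in T}\rk_{\Q_p}\alg L_i-\sum_{p\in T}r_p . \]
The product formula of Kottwitz \cite{Kottwitz} states that
\[ \tfrac12(\dim X_i^*-\dim X_i)+\sum_{p}\bigl(\rk_{\Q_p}\alg L_i^*-\rk_{\Q_p}\alg L_i\bigr) \]
is an even integer. So it suffices to show that $\alg L_1^*$ and $\alg L_2^*$ have the same local ranks and that $\dim X_1^*=\dim X_2^*$.

Let $D_i$ be the Galois set of vertices of the Dynkin diagram of $\alg L_i$. For $p\notin T$, the groups $\alg L_1$ and $\alg L_2$ are isomorphic over $\Q_p$. By Chebotarev's theorem, the permutation representations $\Q[D_1]$ and $\Q[D_2]$ have the same character. The rank of $\alg L_i^*$ over any completion of $\Q$ is the number of orbits of the decomposition group on $D_i$, so it does not depend on $i$. Finally, the Iwasawa decomposition gives
\[ \dim X_i^*=\rk_\R\alg L_i^*+\tfrac12(\dim\alg L_i-|D_i|), \]
which does not depend on $i$ either.
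\end{proof}

\section{Profinite invariance of the factors of simplest type}\label{sec:tame}

Call a factor \emph{tame} if it is virtually free or real hyperbolic of simplest type. Call it \emph{high} if it is real hyperbolic of dimension at least three. A torsion-free tame factor which is not high is a free group or a closed surface group. All tame factors are good. For real hyperbolic factors $\Lambda$ of simplest type we use three more facts.
\begin{enumerate}
\item[(T1)] Every geometrically finite subgroup is a retract of a subgroup of finite index, and is thus separable \cite{BHW}.
\item[(T2)] Unless $\Lambda$ is virtually free, some finite cover of its manifold contains an embedded, two-sided, non-separating, totally geodesic hypersurface of finite volume \cite{Millson}.
\item[(T3)] Let $H$ be a geometrically finite subgroup whose limit set is not the whole sphere. Then for some $g\in\Lambda$ there are finite index subgroups $H_1\le H$ and $H_2\le gHg^{-1}$ which generate a geometrically finite free product $H_1*H_2$.
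\end{enumerate}
For (T3), choose $g$ so that the two limit sets are disjoint and apply the combination theorem \cite{BC}.

For a profinite group $U$, we put $H^m(U,\Q_p)=\Q\otimes\varprojlim H^m(U,\Z/p^r)$. A torsion-free factor $\Delta$ has a finite classifying space \cite{BS}. So there is a natural map $H^m(\wh\Delta,\Q_p)\to H^m(\Delta,\Q_p)$. It is injective for $m\le2$, and bijective if $m\le 1$ or if $\Delta$ is good \cite[Section~I.2.6]{SerreGC}.

\begin{lemma}\label{lem:tame-prime}
If $\Lambda$ is a torsion-free tame factor, then $\wh\Lambda$ is prime.
\end{lemma}

\begin{proof}
Open subgroups of $\wh\Lambda$ are of the same kind. So it suffices to show that of two commuting closed normal subgroups $P,P'\le\wh\Lambda$, one is trivial. By goodness, $\wh\Lambda$ has finite cohomological dimension and is therefore torsion-free. Hence we may replace $\Lambda$ by a subgroup of finite index, and $P,P'$ by their intersections with its closure.

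Suppose first that $\Lambda$ is free, and that $1\ne x\in P$ and $1\ne y\in P'$. Choose an open normal subgroup $R$ containing neither element. The module $H_1(R,\Q_p)$ contains the regular representation of $\wh\Lambda/R$. Since $y$ centralizes $[x,R]\subseteq P$, we get $(y-1)(x-1)=0$ in $\Q_p[\wh\Lambda/R]$. This is impossible, as the coefficient of $1$ in this product is positive.

Otherwise, by (T2) we may assume that $\Lambda$ is an HNN extension with vertex group $A$ over the group $H$ of a totally geodesic hypersurface. We have $A\ne H$, because $A$ contains lattices of two distinct hyperplanes. As $H$ is separable, $A\Lambda_0\ne H\Lambda_0$ for all sufficiently small normal subgroups $\Lambda_0$ of finite index. Let $Y$ be the quotient of the Bass--Serre tree by such a $\Lambda_0$. It has $e=[\Lambda:H\Lambda_0]$ edges and at most $e/2$ vertices, so
\[ b_1(Y)\ge e/2+1\geq 2 . \]
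The group $\ol{\Lambda_0}$ maps onto $\wh{\pi_1Y}$. By the free case, one of our two subgroups, say $P$, meets $\ol{\Lambda_0}$ inside the kernel. Then $[P,\ol{\Lambda_0}]$ lies in the kernel too, so $P$ acts trivially on $H_1(Y,\Q)$. Hence $b_1(P\backslash Y)=b_1(Y)$. If $P\not\subseteq\ol H\,\ol{\Lambda_0}$, then $P\backslash Y$ has at most $e/2$ edges, and $b_1(P\backslash Y)\le e/2$. Thus $P\subseteq\ol H\,\ol{\Lambda_0}$. Letting $\Lambda_0$ shrink, we conclude that one of the two subgroups, say again $P$, lies in $\ol H$.

Now take $H_1*H_2$ as in (T3). By (T1), there is a homomorphism from an open subgroup of $\wh\Lambda$ to $\wh{H_1}$ which is injective on $\ol{H_1}$ and trivial on $\ol{H_2}$. So $\ol{H_1}\cap\ol{H_2}=1$. The normal subgroup $P$ lies in $\ol H\cap g\ol Hg^{-1}$. It is therefore finite, hence trivial.
\end{proof}

Let $\Gamma$ and $\Gamma'$ be groups as in \eqref{eq:levi}, and let $\varphi$ be a virtual isomorphism from $\wh\Gamma$ to $\wh{\Gamma'}$. Let $\Lambda$ be a tame factor of $\Gamma$. By Lemmas~\ref{lem:prime-quotient} and~\ref{lem:tame-prime}, there is a unique factor $\Delta$ of $\Gamma'$ such that, virtually,
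\[ q_\Lambda\circ\varphi^{-1}=s\circ q_\Delta \]
for some homomorphism $s$. We call $\Delta$ the \emph{partner} of $\Lambda$. The map $q_\Delta\circ\varphi|_{\wh\Lambda}$ is virtually a section of $s$. So there are open subgroups $U\le\wh\Delta$ and $W\le\wh\Lambda$ such that $s\colon U\to W$ is a split epimorphism.

\begin{lemma}\label{lem:partner}
Let $\Delta$ be the partner of a tame factor $\Lambda$.
\begin{enumerate}[(i)]
\item $\Delta$ is not superrigid.
\item If $\Delta$ is tame, then $\Lambda$ is the partner of $\Delta$, the map $s$ is a virtual isomorphism, and $\sign\chi(\Lambda)=\sign\chi(\Delta)$.
\item If $\Lambda$ is high, then $\Delta$ is not complex hyperbolic.
\end{enumerate}
\end{lemma}

In case (ii) we say that $\Lambda$ and $\Delta$ are \emph{matched}.

\begin{proof}
(i) The group $\wh\Lambda$ virtually maps onto $\Z_p$, and hence so does $\wh\Delta$.

(ii) Let $\Lambda'$ be the partner of $\Delta$, so that $q_\Delta\varphi=tq_{\Lambda'}$ virtually. Then $q_\Lambda=stq_{\Lambda'}$ virtually. This forces $\Lambda'=\Lambda$ and $st=\mathrm{id}$. Since $t$ has open image, it is a virtual isomorphism with inverse $s$. By goodness, the Euler characteristic of a finite index subgroup of $\Lambda$ or $\Delta$ can be computed from the mod $p$ cohomology of its closure. So the signs agree.

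(iii) The group $\Lambda\cap W$ contains the fundamental group of a closed orientable totally geodesic surface. Such a group comes from an anisotropic ternary subform; see \cite[Section~9.6]{MR} for the case of isotropic forms. By (T3) and (T1), we can shrink $U$ so that there is a split epimorphism $r\colon U\to\wh\Pi$, where $\Pi$ is a free product of two closed orientable surface groups. Put $\Delta_0=\Delta\cap U$. Let $V\subseteq H^1(\Delta_0,\Q_p)$ be the pullback of $H^1(\Pi,\Q_p)$. The cup products of classes in $H^1(\Pi,\Q_p)$ span a plane. Since $r$ splits and $H^2(U,\Q_p)$ injects into $H^2(\Delta_0,\Q_p)$, the cup products of classes in $V$ span a space of dimension at least two.

Suppose that $\Delta$ is complex hyperbolic. Then $\Delta_0$ is the fundamental group of an aspherical smooth quasi-projective variety $M$. Consider the variety $\mathcal V$ of characters $\xi$ of $\Delta_0$ with $H^1(\Delta_0,\xi)\ne0$, over $\ol{\Q_p}\cong\C$. By Arapura's theorem \cite{Arapura}, each irreducible component of $\mathcal V$ of positive dimension through the trivial character consists of the characters pulled back along a morphism $h\colon M\to C$ to a smooth curve.

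Every character of $\Pi$ has nonzero $H^1$. If the character takes values in $\Z_p^\times$, then its cocycles extend to $\wh\Pi$, and nonzero classes pull back to nonzero classes of $\Delta_0$. Hence $\exp(V_0)\subseteq\mathcal V$ for a small compact open subgroup $V_0\le V$. After shrinking $V_0$, the Zariski closure of the group $\exp(V_0)$ is connected, so it lies in one component as above. Taking logarithms gives $V\subseteq h^*H^1(C,\Q_p)$. This is a contradiction, since $\dim H^2(C,\Q_p)\le1$.
\end{proof}

A partner which is not tame can be studied through its commensurator. The last step of the next proof follows \cite{BCR}.

\begin{proposition}\label{prop:l2}
Let $\Lambda$ be a tame factor of $\Gamma$ with partner $\Delta$ in $\Gamma'$. Suppose that the partner of $\Lambda$ under every virtual automorphism of $\wh\Gamma$ is tame. Let $b^{(2)}_m(\Lambda)>0$, and assume that $m\le2$ or that $\Delta$ is good. Then $b_m^{(2)}(\Delta)>0$.
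\end{proposition}

\begin{proof}
By Lemma~\ref{lem:partner}(ii), every virtual automorphism of $\wh\Gamma$ virtually carries $\ker q_\Lambda$ to the kernel of one of the finitely many projections. So those which virtually preserve $\ker q_\Lambda$ form a subgroup of finite index. This subgroup acts on $\wh\Lambda$ by virtual automorphisms.

The group $j(\Delta^+)$ consists of rational points, so it commensurates $\Gamma'$. Through $\varphi$, it acts on $\wh\Gamma$ by virtual automorphisms. Hence a finite index subgroup of $\Delta^+$ acts on $\wh\Lambda$ by virtual automorphisms. The elements $\gamma$ of a finite index subgroup of $\Delta$ act as conjugation by $s(\gamma)$. Since $\wh\Lambda$ is prime, open subgroups have trivial centralizer. So such a $\gamma$ acts trivially if and only if $s(\gamma)=1$. As $s$ has open image, the kernel of the action has infinite index. It is finite by (M1). Therefore $s$ is injective on the torsion-free group $\Delta\cap U$.

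Choose a decreasing sequence of open normal subgroups $W_n\le W$ with trivial intersection. Put $\Lambda_n=\Lambda\cap W_n$ and $\Delta_n=\Delta\cap s^{-1}(W_n)$. These are chains of normal subgroups of $\Lambda\cap W$ and $\Delta\cap U$ with equal indices. Both have trivial intersection. Each map $s^{-1}(W_n)\to W_n$ splits, so
\[ b_m(\Lambda_n)=\dim H^m(W_n,\Q_p)\le\dim H^m(s^{-1}(W_n),\Q_p)\le b_m(\Delta_n). \]
L\"uck's approximation theorem \cite{Lueck} now gives $b_m^{(2)}(\Delta\cap U)\ge b_m^{(2)}(\Lambda\cap W)>0$.
\end{proof}

For later use, recall that a real or complex hyperbolic factor has $b_m^{(2)}\ne0$ exactly if its symmetric space has real dimension $2m$ \cite{Borel,Gaboriau}.

\section{Profinite invariance of Hodge type}\label{sec:hodge}

Let $\alg A$ be a split adjoint simple $\Q$-group. Fix $\ol\Q\subseteq\C$ and let $c$ be complex conjugation. Choose a Chevalley involution $\theta$ of $\alg A$ over $\Q$ such that $\theta c$ defines the compact real form.

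Let $\Lambda$ be a finitely generated group and let $F\supseteq\ol\Q$ be an algebraically closed field. A homomorphism $\sigma\colon\Lambda\to\alg A(F)$ is \emph{dense} if its image is Zariski dense. It is \emph{rigid} if its $\alg A(F)$-conjugacy class is Zariski open in $\Hom(\Lambda,\alg A(F))$. This holds if $H^1(\Lambda,\Ad\sigma)=0$ \cite{Weil}.

Let $\mathcal X(\Lambda)$ be the set of conjugacy classes of rigid dense homomorphisms. The closure of such a class is an irreducible component of the representation variety. So $\mathcal X(\Lambda)$ is finite and independent of $F$. It carries commuting actions of $\theta$ and $\Gal(\ol\Q/\Q)$. The class of $\sigma$ is fixed by $\theta c$ exactly if $\sigma(\Lambda)$ is fixed pointwise by an automorphism $\mathrm{int}(g)\circ\theta c$ of $\alg A(\C)$. By density, this automorphism is then an involution. Thus $\Lambda$ is of Hodge type if and only if $\theta c$ acts trivially on $\mathcal X(\Lambda)$ for every $\alg A$.

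\begin{lemma}\label{lem:examples}
\leavevmode
\begin{enumerate}[(i)]
\item The fundamental group of a smooth quasi-projective variety is of Hodge type.
\item A superrigid factor $\Lambda$ is of Hodge type if and only if $\delta(\Lambda)=0$.
\item Let $n\ge3$ be odd. A torsion-free lattice in $\SO_0(n,1)$, cocompact if $n=3$, is not of Hodge type.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A rigid dense representation underlies a polarized complex variation of Hodge structure, and its real Zariski closure is a real form with a compact Cartan subgroup. This is due to Simpson \cite[Section~4]{Simpson} in the projective case and to Mochizuki \cite[Chapter~10]{Mochizuki} in general.

(ii) An embedding $\tau\colon k\to\ol\Q$ and a central isogeny $\alg H^\tau\to\alg A$ give a dense homomorphism $\sigma_\tau$. We claim that their classes form $\mathcal X(\Lambda)$. Any homomorphism $\Lambda\to\alg A(\ol\Q)$ is $p$-adically bounded for large $p$, and then it extends to $\wh\Lambda$.

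A cocycle for $\Ad\sigma_\tau$ thus defines an affine $p$-adic representation. Its image has a semisimple Lie algebra by superrigidity. So the cocycle is a coboundary on a subgroup of finite index, and hence on $\Lambda$. This shows that $\sigma_\tau$ is rigid.

Conversely, a dense $\sigma$ virtually factors through $\pi_p$. It induces a surjection from $\mathfrak h_p(\Lambda)\otimes\ol{\Q_p}$ onto the Lie algebra of $\alg A$, which factors through one simple summand. So $\sigma$ agrees with some $\sigma_\tau$ on a normal subgroup of finite index. The image of this subgroup has trivial centralizer, so they agree on $\Lambda$. This proves the claim.

The group $\Lambda$ is Zariski dense in $\Res^k_\Q\alg H$. So the real Zariski closure of $\sigma_\tau(\Lambda)$ is $\alg A(\C)$ if $\tau$ is not real, and it is the real form given by $\alg H^\tau$ otherwise. The assertion follows.

(iii) The natural homomorphism to $\mathrm{PSO}_{n+1}(\C)$, or to $\mathrm{PGL}_2(\C)$ if $n=3$, is dense. It is rigid by \cite{Weil,GR}. Its real Zariski closure is an outer form of the compact form if $n\ge5$, and the whole complex group if $n=3$.
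\end{proof}

Let $U$ be a profinite group. A \emph{decomposition} of $U$ is a finite family of epimorphisms $U\to\wh{\Lambda_i}$, with each $\Lambda_i$ finitely generated, which has the following property. For every $\alg A$, every prime $p$ and every finite extension $E$ of $\Q_p$, each continuous dense homomorphism $U\to\alg A(E)$ factors through exactly one of them. Members of two decompositions are \emph{linked} if some such homomorphism factors through both.

\begin{proposition}\label{prop:transfer}
Let $(\Delta_i)$ and $(\Lambda_l)$ be two decompositions of $U$, and let $\Delta$ be one of the $\Delta_i$. If every $\Lambda_l$ linked to $\Delta$ is of Hodge type, then so is $\Delta$.
\end{proposition}

\begin{proof}
Fix $\alg A$. By Chebotarev's theorem, there are arbitrarily large primes $p$, with embeddings $\ol\Q\to\ol{\Q_p}$, for which a Frobenius element $\Phi\in\Gal(\ol{\Q_p}/\Q_p)$ acts like $c$ on $\mathcal X(\Delta)$ and on all $\mathcal X(\Lambda_l)$. Let $\sigma$ represent a class in $\mathcal X(\Delta)$, and take $p$ so large that $\sigma$ is bounded. Then $\sigma$ defines a dense homomorphism on $U$. It factors through $\wh\Lambda$ for some $\Lambda=\Lambda_l$ linked to $\Delta$.

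We claim that $\sigma$ is rigid as a representation of $\Lambda$. If not, it lies on a curve in the representation variety of $\Lambda$ which meets its conjugacy class in a finite set. Normalizing this curve, we find a finite extension $E$ of $\Q_p$ and homomorphisms $\sigma_n\colon\Lambda\to\alg A(E)$ which converge to $\sigma$ and are not conjugate to $\sigma$ over $\ol{\Q_p}$.

For large $n$, the $\sigma_n$ take values in a compact open subgroup containing the image of $\sigma$. So they extend to $\wh\Lambda$, where they converge uniformly. They are also dense for large $n$. Indeed, density means that the image is infinite and acts absolutely irreducibly on the Lie algebra. Both conditions are open, the first because $\alg A(E)$ has a torsion-free open subgroup. After passing to a subsequence, the pullbacks of the $\sigma_n$ to $U$ all factor through the same $\wh{\Delta_i}$. So does their limit, whence $\Delta_i=\Delta$. Since $\sigma$ is rigid on $\Delta$, the $\sigma_n$ are eventually conjugate to $\sigma$. This contradiction proves the claim.

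Now $\Lambda$ is of Hodge type, so $\theta\Phi\sigma$ is conjugate to $\sigma$ on $\Lambda$. By continuity this holds on $U$, and therefore on $\Delta$. Thus $\theta c$ fixes the class of $\sigma$ in $\mathcal X(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
The first assertion is Proposition~\ref{prop:transfer} for decompositions with one member. Finite covers of smooth quasi-projective varieties are smooth and quasi-projective. So the second assertion follows from Lemma~\ref{lem:examples}(i) and (iii), after passing to subgroups of finite index.
\end{proof}

\section{Conclusion of main results}\label{sec:conclusion}

Let $\Gamma_1$ and $\Gamma_2$ be as in Theorem~\ref{thm:main}, written in the form \eqref{eq:levi} with solvable parts $N_1$ and $N_2$. Fix a virtual isomorphism $\varphi$ between their completions. If both Euler characteristics vanish, there is nothing to prove. By symmetry we assume from now on that $\chi(\Gamma_2)\ne0$. Then $N_2=1$, and every factor of $\Gamma_2$ has $\delta=0$. In particular, all real hyperbolic factors of $\Gamma_2$ have even dimension and are tame.

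\begin{proposition}\label{prop:vanishing}
Suppose that (b) does not hold. Then all high tame factors of $\Gamma_1$ and $\Gamma_2$ are matched, and every factor of $\Gamma_1$ has $\delta=0$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:superrigid} and~\ref{lem:partner}, the partner of a high tame factor is either tame or real hyperbolic of odd dimension. The group $\Gamma_2$ has no factor of the second kind. So the high tame factors of $\Gamma_1$ are matched.

Let $\Lambda$ be a high tame factor of $\Gamma_2$, of dimension $2m$. For the same reason, its partner under every virtual automorphism of $\wh{\Gamma_2}$ is tame. Suppose that its partner $\Delta$ in $\Gamma_1$ is not tame. Then $\Delta$ has odd dimension, so $b^{(2)}_m(\Delta)=0$. By Proposition~\ref{prop:l2}, we have $m\ge3$ and $\Delta$ is not good. Moreover, $\Delta$ is not superrigid, so it does not have CSP. This is case (b). Hence $\Lambda$ is matched.

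Now use $\varphi$ to identify open subgroups of $\wh{\Gamma_1}$ and $\wh{\Gamma_2}$ with one group $U$. A compact Zariski dense subgroup of $\alg A(E)$ is prime, because every nontrivial normal subgroup of an open subgroup is again Zariski dense. By Lemma~\ref{lem:prime-quotient}, the projections to the factors give two decompositions of $U$. Their members are finite index subgroups of the factors, and we keep the same names for them.

Suppose that a factor $\Delta$ of $\Gamma_1$ has $\delta(\Delta)>0$. It is not matched, by Lemma~\ref{lem:partner}(ii), so it is not a high tame factor. The remaining tame factors and the complex hyperbolic factors have $\delta=0$. Therefore $\Delta$ is superrigid, or it is a cocompact real hyperbolic lattice of odd dimension. By Lemma~\ref{lem:examples}, it is not of Hodge type.

A matched factor of $\Gamma_2$ is linked only to its partner, because the two projections virtually have the same kernel. So every factor of $\Gamma_2$ linked to $\Delta$ is unmatched. Such a factor is superrigid with $\delta=0$, or complex hyperbolic, or a free group, or a surface group. All of these are of Hodge type by Lemma~\ref{lem:examples}. This contradicts Proposition~\ref{prop:transfer}.
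\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (b) does not hold. If $\alg G_1$ is semisimple, then $N_1=1$, and Proposition~\ref{prop:vanishing} gives $\chi(\Gamma_1)\ne0$. This proves the last assertion of the theorem.

Now let the $\alg G_i$ be arbitrary, and suppose that (a) does not hold either. By Proposition~\ref{prop:vanishing}, neither group has a real hyperbolic factor of odd dimension. By Lemma~\ref{lem:superrigid}, there is thus an index $i$ such that every factor of $\Gamma_i$ is tame or superrigid.

By Lemma~\ref{lem:partner}(i), a factor of $\Gamma_i$ which occurs as a partner under any virtual isomorphism is tame. So all tame factors of the other group are matched. Let $\Lambda$ be a tame factor of $\Gamma_i$. If it is high, it is matched by Proposition~\ref{prop:vanishing}. Otherwise $b_1^{(2)}(\Lambda)>0$, and Proposition~\ref{prop:l2} shows that its partner $\Delta$ has $b_1^{(2)}(\Delta)>0$. As $\Delta$ is not superrigid, it is virtually free or real hyperbolic of dimension two, hence tame. So matching is a bijection between the tame factors of $\Gamma_1$ and those of $\Gamma_2$. It preserves the sign of $\chi$.

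It remains to compare the families $\mathcal F_1$ and $\mathcal F_2$ of factors which are not tame. The intersections of the kernels of the tame projections are
\[ B_1=\ol{N_1}\rtimes\prod_{\mathcal F_1}\wh\Lambda\qquad\text{and}\qquad B_2=\prod_{\mathcal F_2}\wh\Lambda . \]
By Lemma~\ref{lem:partner}(ii), the map $\varphi$ restricts to a virtual isomorphism between them.

The factors in $\mathcal F_i$ are superrigid. So the image of any $p$-adic representation of $B_i$ has dimension at most $r+\sum_{\mathcal F_i}\dim\mathfrak h_p(\Lambda)$, where $r$ is the Pr\"ufer rank of $N_i$. The same bound then holds for both $B_1$ and $B_2$, and for their quotients $\wh\Lambda$. By Proposition~\ref{prop:bounded}, all factors in $\mathcal F_1$ and $\mathcal F_2$ are superrigid.

It follows that the image of every $p$-adic representation of $B_2$ has a semisimple Lie algebra, and the same holds for $B_1$. For large $p$, the group $\wh{\Gamma_1}$ has a $p$-adic representation which is faithful on $\Gamma_1$. The image of $\ol{N_1}$ is a solvable normal subgroup of the image of $B_1$, so it is finite. As $N_1$ is torsion-free, $N_1=1$.

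Finally, each of the two representations $\prod_{\mathcal F_1}\pi_p$ and $\prod_{\mathcal F_2}\pi_p$ virtually factors through the other. Hence
\[ \bigoplus_{\mathcal F_1}\mathfrak h_p(\Lambda)\cong\bigoplus_{\mathcal F_2}\mathfrak h_p(\Lambda) \]
for every $p$. By Proposition~\ref{prop:local}, the two families contribute the same sign. So do the tame factors, and therefore $\sign\chi(\Gamma_1)=\sign\chi(\Gamma_2)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:one-sided} and~\ref{cor:irreducible}]
By \eqref{eq:levi}, the congruence kernel of a factor embeds into that of $\Gamma_1$. So if $\Gamma_1$ has CSP, then all its factors have CSP. They are then superrigid, and none of them is tame. This excludes (a) and (b). The second hypothesis of Corollary~\ref{cor:one-sided} excludes both cases because factors of dimension three are good. Corollary~\ref{cor:irreducible} is Theorem~\ref{thm:main} for groups with a single factor, since a lattice in $\SU(n,1)$ has Euler characteristic of sign $(-1)^n$.
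\end{proof}

\end{document}
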